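# A sharp momentum-dependent scattering threshold for quadratic Schrödinger systems in dimension five

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study general quadratic Schrödinger systems on $\mathbb R^5$, with arbitrary masses and no symmetry assumption. For every charge $q$ and momentum $p$ we determine the optimal energy $\mathcal E(q,p)$ below which the sign of a virial functional decides between scattering and unboundedness in $H^1$. This energy is the least energy of a travelling wave plus free radiation with total charge $q$ and total momentum $p$. It is strictly above the ground-state threshold whenever $p\ne0$. At the threshold, every bounded non-scattering solution converges to a travelling wave along a sequence of times.

## 1. Introduction

### 1.1. Setting

Let $\alpha_k,\gamma_k>0$ and $\beta_k\ge0$. Consider
$$i\alpha_k\partial_tu_k+\gamma_k\Delta u_k-\beta_ku_k=-f_k(u),\qquad k=1,\dots,l,\tag{1.1}$$
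with data $u_0\in H^1=H^1(\mathbb R^5;\mathbb C^l)$. We assume throughout:

**(W)** $f_k=\partial W/\partial\bar z_k$, where $W:\mathbb C^l\to\mathbb R$ has Lipschitz second derivatives, is positively homogeneous of degree 3, and is positive somewhere. There are $\sigma_k>0$ such that $W(e^{i\sigma_1\theta}z_1,\dots,e^{i\sigma_l\theta}z_l)=W(z)$ for all $\theta\in\mathbb R$.

With $W=2\operatorname{Re}F$, these are hypotheses (H1)–(H5) of Noguera and Pastor [NP], with the defocusing case $W\le 0$ excluded. The system is *mass-resonant* if one can take $\sigma_k=\alpha_k/\gamma_k$; it is then Galilean invariant. The basic example is
$$i\partial_tu_1+\Delta u_1=-2\bar u_1u_2,\qquad i\partial_tu_2+\kappa\Delta u_2=-u_1^2.\tag{1.2}$$
Here $\sigma=(1,2)$, and mass resonance means $\kappa=1/2$.

Put
$$K(u)=\sum\gamma_k\|\nabla u_k\|_2^2,\quad L(u)=\sum\beta_k\|u_k\|_2^2,\quad V(u)=\int W(u),\quad M(u)=\sum\frac{\alpha_k^2}{\gamma_k}\|u_k\|_2^2.$$
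The conserved charge, momentum and energy are
$$Q=\sum\sigma_k\alpha_k\|u_k\|_2^2,\qquad P=\sum\alpha_k\operatorname{Im}\int\bar u_k\nabla u_k,\qquad E=K+L-V.$$

Let $U(t)$ be the linear flow. A solution is *forward bounded* if it exists and is bounded in $H^1$ on $[0,\infty)$. It *scatters forward* if $U(-t)u(t)$ converges in $H^1$ as $t\to\infty$.

A *travelling wave* is a nonzero critical point $\phi\in H^1$ of
$$S_{\omega,c}=E+\omega Q-c\cdot P$$
for some $(\omega,c)\in\mathbb R\times\mathbb R^5$. It generates the solution $(e^{i\sigma_k\omega t}\phi_k(x-ct))_k$.

### 1.2. Known results

Under the further hypotheses (H6)–(H8) of [NP], the system with $\beta=0$ has a real ground state $\psi$. Set
$$\Lambda=Q(\psi)\big(K(\psi)-V(\psi)\big)=\tfrac15Q(\psi)K(\psi).$$
Writing $[v]=(|v_1|,\dots,|v_l|)$, one has the sharp inequality
$$V(v)\le\frac45\Big(\frac{Q(v)K([v])}{5\Lambda}\Big)^{1/4}K([v]).\tag{1.3}$$
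See [NP1, Corollary 4.12] and the proof of [NP, Lemma 2.5]. Data are *below the ground state* if
$$Q(u_0)E(u_0)<\Lambda,\qquad Q(u_0)K(u_0)<5\Lambda.\tag{1.4}$$

Scattering under (1.4) is known in the following cases.

* For the general system, Noguera and Pastor treated radial data under mass resonance [NP2]. In [NP, Theorem 1.2] they treated arbitrary data, provided $|\alpha_k/\gamma_k-\sigma_k|<\varepsilon_1$. Their small constant $\varepsilon_1$ depends on the data.
* For (1.2), Hamano [H] treated $\kappa=1/2$ (see also [MX]). Hamano, Inui and Nishimura [HIN] treated radial data, and Wang and Yang [WY] treated $\kappa$ near $1/2$.
* The strongest result I know of is due to Inui and Nishimura [IN]. For (1.2) with any $\kappa>0$, all data satisfying (1.4) scatter.

Under mass resonance, a Galilean boost improves (1.4) by a momentum term, as in [DHR]. No such boost exists otherwise. Fukaya, Hayashi and Inui [FHI] constructed travelling waves of (1.2) without mass resonance and used them to prove global existence results.

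### 1.3. New results

For a unit vector $e$, let
$$G_e(v)=\sum\gamma_k\big(\|\nabla v_k\|_2^2-\|e\cdot\nabla v_k\|_2^2\big)-V(v).$$
Given $q>0$ and $p\in\mathbb R^5$, choose $e$ with $p\in\mathbb Re$ and define
$$\mathcal E(q,p)=\inf\{E(v):Q(v)=q,\ P(v)=p,\ G_e(v)=0\}.$$
For $q\ge0$, the infimum of the energy of free radiation is
$$\mathcal F(q,p)=\inf\{K(v)+L(v):Q(v)=q,\ P(v)=p\}.$$
Both functions depend only on $q$ and $|p|$. The function $\mathcal F$ is explicit; see (2.5). If $\beta=0$, then
$$\mathcal F(q,p)=\frac{|p|^2}{mq},\qquad m=\max_k\frac{\alpha_k}{\sigma_k\gamma_k}.$$

In statements about a solution $u$ we assume $u_0\neq0$, write $q=Q(u_0)$ and $p=P(u_0)$, and choose $e$ as above.

**Theorem 1 (below the threshold).** *Suppose $E(u_0)<\mathcal E(q,p)$, so that $G_e(u_0)\ne0$.*

*(a) If $G_e(u_0)>0$, then $u$ is global and scatters in both time directions.*

*(b) If $G_e(u_0)<0$, then in each time direction $\|u(t)\|_{H^1}$ is unbounded, in finite or infinite time.*

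**Theorem 2 (at the threshold).** *Suppose $E(u_0)=\mathcal E(q,p)$.*

*(a) If $G_e(u_0)>0$, then $u$ is global and bounded in $H^1$.*

*(b) If $u$ is forward bounded and does not scatter forward, then its forward orbit is precompact in $H^1$ modulo translations. Moreover, $u(t_n,\cdot+x_n)$ converges in $H^1$ to a travelling wave for some $t_n\to\infty$ and $x_n\in\mathbb R^5$.*

**Theorem 3 (identification and optimality).** *Let $q>0$ and $p\in\mathbb R^5$.*

*(a) The following minimum over travelling waves $\phi$ with $Q(\phi)\le q$ is attained, and*
$$\mathcal E(q,p)=\min_\phi\Big\{E(\phi)+\mathcal F\big(q-Q(\phi),\,p-P(\phi)\big)\Big\}.$$

*(b) Theorem 1 fails if $\mathcal E(q,p)$ is replaced by any larger number. More precisely, for each $\varepsilon>0$ the set $\{Q=q,\ P=p,\ G_e<0,\ E<\mathcal E(q,p)+\varepsilon\}$ contains a path joining scattering data to data of unbounded solutions.*

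**Theorem 4 (explicit criteria).**

*(a) Assume (1.3). Then $\mathcal E(q,p)\ge\mathcal F(q,p)+\Lambda/q$. The solution scatters in both directions if*
$$q\big(E(u_0)-\mathcal F(q,p)\big)<\Lambda,\qquad q\Big(K(u_0)-\frac{|p|^2}{M(u_0)}\Big)\le5\Lambda.\tag{1.5}$$

*(b) Suppose $\tau_k:=\beta_k+\omega\sigma_k\alpha_k-\alpha_k^2|c|^2/(4\gamma_k)\ge0$ for all $k$. Let $B=S_{\omega,c}+V$ and*
$$d(\omega,c)=\inf\{S_{\omega,c}(v):v\ne0,\ 2B(v)=3V(v)\}.$$
*If $S_{\omega,c}(u_0)<d(\omega,c)$ and $2B(u_0)>3V(u_0)$, then $u$ scatters in both directions. Every travelling wave with $S_{\omega,c}(\phi)=d(\omega,c)$ satisfies $E(\phi)=\mathcal E(Q(\phi),P(\phi))$.*

*(c) For (1.2) with $\kappa=1/2$, we have $q\,\mathcal E(q,p)=\Lambda+|p|^2$. For each $\kappa\ne1/2$ there is $d_*>0$ such that*
$$q\,\mathcal E(q,p)\ge(|p|+d_*)^2/m,\qquad m=\max\{1,1/(2\kappa)\}.$$

Since (1.4) implies (1.5), Theorem 4(a) removes the near-resonance hypothesis from [NP] and contains the theorem of [IN]. It goes strictly beyond both at every nonzero momentum; see Remark 2.2.

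Part (c) shows that Theorem 1 gives more than an analogue of the Galilean correction. The gap $q(\mathcal E-\mathcal F)$ equals $\Lambda$ at resonance. Away from resonance it grows at least linearly in $|p|$.

We do not decide whether blow-up in Theorem 1(b) occurs in finite time. When the minimum in Theorem 3(a) involves radiation, we do not construct a solution with that asymptotic decomposition.

**Method and credits.** The virial identity transverse to the momentum is due to Pausader [P]. Inui and Nishimura [IN] applied it to (1.2), using $G_e$ and the transverse scaling below. We use it in interaction form, as in [DM]. Section 3 adapts to systems Tao's double-Duhamel decomposition of bounded solutions [T]; see [J] for related recent work on the scalar equation. Minimization under a transverse Pohozaev constraint was used to construct travelling waves in [M].

The new ingredients are the variational problem at fixed charge and momentum, its subadditivity with respect to radiation, and the momentum-preserving deformation $T_\lambda$ of Section 2.

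**Conventions.** The map $u\mapsto\bar u(-t)$ replaces $W(z)$ by $W(\bar z)$ and $P$ by $-P$. It preserves (W), $Q$, $E$, $G_e$ and $\mathcal E$. It therefore suffices to treat positive times. By rotation we take $e=e_1$ and $p=p_1e_1$.

## 2. The variational problem

Write $x=(x_1,x')$ and split $K=K_1+K_\perp$ accordingly. Then
$$G:=G_{e_1}=K_\perp-V,\qquad E_\parallel:=K_1+L,\qquad E=E_\parallel+G.$$
Note that $K_\perp(v)>0$ for $v\ne0$. Let $\Sigma=\Sigma(q,p)=\{Q=q,\ P=p\}$, and put
$$J(v)=2\sum\sigma_k\gamma_k\operatorname{Im}\int\bar v_k\nabla v_k,\qquad Z(v)=\sum\sigma_k^2\gamma_k\|v_k\|_2^2.$$
When $(q,p)$ is fixed, we write $\mathcal E$ for $\mathcal E(q,p)$.

We use three deformations.

* The transverse scaling $v^\mu(x)=\mu^2v(x_1,\mu x')$ preserves $Q$, $P_1$ and $E_\parallel$. It multiplies $P_2,\dots,P_5$ by $\mu$, and $K_\perp$, $V$, $G$ by $\mu^2$. In particular it preserves $\Sigma$.
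* The modulation $\Gamma_\xi v=(e^{i\sigma_k\xi\cdot x}v_k)_k$ preserves $Q$, $L$ and $V$. It adds $Q\xi$ to $P$, and $\xi\cdot J+|\xi|^2Z$ to $K$.
* For $v\in\Sigma$ and $\lambda>0$, let $T_\lambda v=\Gamma_{\zeta e_1}\big(\lambda^{1/2}v(\lambda x_1,x')\big)$, where $\zeta=(1-\lambda)p_1/q$.

Then $T_\lambda v\in\Sigma$, and
$$G(T_\lambda v)=K_\perp-\lambda^{1/2}V,\qquad E_\parallel(T_\lambda v)=\lambda^2K_1+\lambda\zeta J_1+\zeta^2Z+L,\tag{2.1}$$
with the right sides evaluated at $v$. Define
$$D(v)=\frac{d}{d\lambda}E(T_\lambda v)\Big|_{\lambda=1}=2K_1-\frac V2-\frac{p_1J_1}{q}.\tag{2.2}$$

If $v\in\Sigma$ and $V(v)>0$, the choice $\lambda^{1/2}=1+G(v)/V(v)$ gives $G(T_\lambda v)=0$. Hence
$$\mathcal E\le E(T_\lambda v)=E_\parallel(T_\lambda v)\qquad\text{for }\lambda=(1+G/V)^2.\tag{2.3}$$

Let $\mathcal B_A=\{v:\|v\|_{H^1}\le A,\ V(v)\ge1/A\}$. On $\Sigma\cap\mathcal B_A$, the function $E(T_\lambda v)$ is a polynomial in $\lambda^{1/2}$ with bounded coefficients. Taylor's formula and (2.3) give
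$$\mathcal E\le E(v)+\frac{2D(v)G(v)}{V(v)}+C_AG(v)^2,\qquad v\in\Sigma\cap\mathcal B_A.\tag{2.4}$$

By the Gagliardo–Nirenberg inequality, (1.3) holds with *some* $\Lambda>0$ under (W) alone. In this section $\Lambda$ is any such constant.

**Lemma 2.1.** *(a) For $q>0$,*
$$\mathcal F(q,p)=\min\Big\{\sum\beta_kn_k+\frac{|p|^2}{\sum\alpha_k^2n_k/\gamma_k}:\ n_k\ge0,\ \sum\sigma_k\alpha_kn_k=q\Big\}.\tag{2.5}$$
*On $[0,\infty)\times\mathbb R^5$, the function $\mathcal F$ is subadditive, lower semicontinuous and nondecreasing in $|p|$. If $v\ne0$, then $K(v)+L(v)>\mathcal F(Q(v),P(v))$.*

*(b) $\mathcal F(q,p)+\Lambda/q\le\mathcal E(q,p)<\infty$.*

*Proof.* Let $v\in\Sigma$. Apply $K_1([w])\le K_1(w)$ to $w_k=e^{-i\alpha_k\xi x_1/\gamma_k}v_k$ with $\xi=p_1/M(v)$. This gives
$$K_1([v])\le\widetilde K_1(v):=K_1(v)-|p|^2/M(v).$$
Thus $\widetilde K_1\ge0$, which proves "$\ge$" in (2.5).

For the converse, take
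$$v_k=\sqrt{n_k}\,e^{i\alpha_k\xi x_1/\gamma_k}s^{5/2}g(sx),\qquad \xi=p_1\Big/\sum\alpha_k^2n_k/\gamma_k,\tag{2.6}$$
with $g\in H^1$ real and $\|g\|_2=1$, and let $s\to0$.

Subadditivity follows from $|p+p'|^2/(a+a')\le|p|^2/a+|p'|^2/a'$. Monotonicity, and continuity for $q>0$, are clear from (2.5). At $q=0$ we have $\mathcal F(0,0)=0$ and $\mathcal F(0,p)=\infty$ for $p\ne0$. Lower semicontinuity there follows from $\mathcal F\ge|p|^2/(mq)$.

We also obtain
$$E_\parallel(v)\ge\widetilde K_1(v)+\mathcal F(q,p),\qquad v\in\Sigma.\tag{2.7}$$
Since $K_\perp(v)>0$, the strict inequality in (a) follows.

For (b), apply (1.3) to $v^\mu$ with $\mu^2K_\perp([v])=4K_1([v])$. The result is
$$V(v)\le\Big(\frac{qK_1([v])}\Lambda\Big)^{1/4}K_\perp([v])\le\Big(\frac{q\widetilde K_1(v)}\Lambda\Big)^{1/4}K_\perp(v).\tag{2.8}$$
If $G(v)=0$, then $\widetilde K_1(v)\ge\Lambda/q$, and (2.7) gives the lower bound.

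Finally, take $v=zg$ with $W(z)>0$ and $0\le g\in H^1\setminus\{0\}$. A positive multiple of a modulation of $v$ lies in $\Sigma$ and has $V>0$. So $\mathcal E<\infty$ by (2.3). ∎

**Remark 2.2.** For small $s$, the functions (2.6) have $G>0$, because $K_\perp\sim s^2$ and $|V|\lesssim s^{5/2}$. Their transverse scalings take every energy in $(\mathcal F(q,p),\infty)$. Thus Theorem 1(a) applies to some data at every energy between $\mathcal F$ and $\mathcal E$. Since $E_\parallel\to\mathcal F$ and $V/K_\perp\to0$ as $s\to0$, these scalings also satisfy (1.5) at every energy in $(\mathcal F,\mathcal F+\Lambda/q)$.

Let $\delta(v)=|Q(v)-q|+|P(v)-p|$. If $v\in\mathcal B_A$ and $\delta(v)$ is small, set
$$\tilde v=\Gamma_\xi(av),\qquad a=(q/Q(v))^{1/2},\qquad\xi=(p-a^2P(v))/q.\tag{2.9}$$
Then $\tilde v\in\Sigma\cap\mathcal B_{2A}$. Each of $K_1,K_\perp,L,V,J$ changes by $O(\delta(v))$ in passing from $v$ to $\tilde v$.

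**Lemma 2.3.**

*(a) The set $\{v\in\Sigma:E(v)\le\mathcal E,\ G(v)>0\}$ is bounded in $H^1$.*

*(b) For each $A$ there is $C$ such that*
$$\mathcal E\le E_\parallel(v)+C\delta(v)+C\max\{G(v),0\}\qquad\text{for all }v\in\mathcal B_A.$$

*(c) For all $q>0$, $q'\ge0$ and $p,p'\in\mathbb R^5$,*
$$\mathcal E(q+q',p+p')\le\mathcal E(q,p)+\mathcal F(q',p').$$

*Proof.* (a) On this set $K_1\le E_\parallel\le\mathcal E$ and $G\le\mathcal E$. Also $|J_1|\lesssim(qK_1)^{1/2}$ and $Z\lesssim q$. Since $K_\perp=G+V$, it suffices to bound $V$ when $V>G$. In that case the $\lambda$ of (2.3) satisfies $0<\lambda-1\le3G/V\le3$. By (2.1),
$$\mathcal E\le E_\parallel(v)+CG/V\le\mathcal E-G+CG/V,$$
where $C$ does not depend on $v$. Hence $V\le C$.

(b) Since $E_\parallel\ge0$, we may assume that $\delta(v)$ is small. By (2.9), it then suffices to treat $v\in\Sigma\cap\mathcal B_{2A}$. If $G(v)\ge0$, use (2.4).

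If $G(v)<0$, consider $v(x_1,sx_2,x_3/s,x_4,x_5)$. This function lies in $\Sigma$ and has the same $E_\parallel$ and $V$ as $v$, while its $K_\perp$ tends to infinity with $s$. For some $s$ it has $G=0$. Thus $\mathcal E\le E_\parallel(v)$.

(c) The case $q'=0$ is trivial. Otherwise replace $p$ by $|p|e_1$ and $p'$ by $(|p+p'|-|p|)e_1$. This leaves both values of $\mathcal E$ unchanged and does not increase $\mathcal F(q',p')$.

Take $v\in\Sigma(q,p)$ with $G(v)=0$, and $r\in\Sigma(q',p')$. As $\mu\to0$ we have $r^\mu\rightharpoonup0$ in $H^1$, $r^\mu\to0$ in $L^3$, and $K_\perp(r^\mu)\to0$. Therefore
$$(Q,P,E_\parallel,G,V)(v+r^\mu)\to\big(q+q',\ p+p',\ E(v)+E_\parallel(r),\ 0,\ V(v)\big).$$
Since $V(v)=K_\perp(v)>0$, part (b) gives $\mathcal E(q+q',p+p')\le E(v)+K(r)+L(r)$. Now take infima over $v$ and $r$. ∎

We will use the following standard multiplier rule. We regard $H^1$ as a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$.

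**Lemma 2.4.** *Let $\Phi_\theta\in C^1(H^1)$ depend affinely on $\theta$ in a compact convex set $\Theta\subset\mathbb R^7$, and let $\Phi=\max_\theta\Phi_\theta$. Suppose $\varepsilon\geq0$ and $\Phi(v)\ge\Phi(w)-\varepsilon\|v-w\|_{H^1}$ for all $v$ near $w$. Then $\|\Phi_\theta'(w)\|\le\varepsilon$ for some $\theta\in\Theta$.*

*Proof.* Let $g$ be the element of least norm in the compact convex set $\{\nabla\Phi_\theta(w)\}$. Then $\langle\nabla\Phi_\theta(w),g\rangle\ge\|g\|^2$ for all $\theta$. Hence $\Phi(w-tg)\le\Phi(w)-t\|g\|^2+o(t)$ as $t\downarrow0$, and so $\|g\|\le\varepsilon$. ∎

In applications we use the identity
$$C\delta(v)=\max_{|\omega|,|c|\le C}\big[\omega(Q(v)-q)-c\cdot(P(v)-p)\big].$$

## 3. Bounded solutions

### 3.1. Standard facts

Let $\mathcal N(u)=(if_k(u)/\alpha_k)_k$, so that
$$u(t)=U(t)u_0+\int_0^tU(t-s)\mathcal N(u(s))\,ds.$$
The usual dispersive and Strichartz estimates hold componentwise [C, KT]. In particular, $U(t)g\to0$ in $L^r$ as $|t|\to\infty$ for $g\in H^1$ and $2<r<10/3$. Hölder's inequality gives
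$$\|\mathcal N(v)\|_{W^{1,1}}\lesssim\|v\|_{H^1}^2,\qquad\|\mathcal N(v)\|_{W^{1,6/5}(O)}\lesssim\|v\|_{L^3(O)}\|v\|_{H^1}\tag{3.1}$$
for every open set $O$.

**(F1) Cauchy theory** ([NP1], [C, Chapter 4]). The problem is locally well posed in $H^1$, with existence time depending only on $\|u_0\|_{H^1}$. Solutions lie locally in all $H^1$ Strichartz spaces and are unique in $L^\infty_tH^1$. The underlying estimate is
$$\|\mathcal N(u)\|_{L^{12/7}(I;W^{1,3/2})}\lesssim\|u\|_{L^6(I;L^3)}\|u\|_{L^{12/5}(I;W^{1,3})}.\tag{3.2}$$
For a solution bounded by $A$ in $H^1$, it gives
$$\|u(t)-U(t-s)u(s)\|_{H^1}\le C_A|t-s|^{1/6}.\tag{3.3}$$

**(F2) A scattering criterion.** There is $\eta>0$ such that every forward bounded solution with $\limsup_{t\to\infty}\|u(t)\|_{5/2}<\eta$ scatters forward. This follows by absorption from the endpoint Strichartz estimate and
$$\|\mathcal N(u)\|_{L^2_tW^{1,10/7}}\lesssim\|u\|_{L^\infty_tL^{5/2}}\|u\|_{L^2_tW^{1,10/3}}.$$
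Since $\|v\|_{5/2}^2\lesssim\|v\|_2\|\nabla v\|_2$, a non-scattering solution bounded by $A$ has $Q\ge q_0(A)>0$.

**(F3) Bubble extraction.** Lions' lemma [L] states the following. If $v_n$ is bounded in $H^1$ and $v_n(\cdot+y_n)\rightharpoonup0$ for every sequence $y_n$, then $v_n\to0$ in $L^3$.

Now let $v_n$ be bounded, and suppose that all nonzero weak limits of translates of its subsequences have $H^1$ norm at least some fixed positive number. Extract such limits one at a time. The sum of their squared norms is bounded, so the process stops. Along a subsequence we get
$$v_n=\sum_{j=1}^N\phi^j(\cdot-x_n^j)+r_n,\qquad v_n(\cdot+x^j_n)\rightharpoonup\phi^j\ne0,\qquad\|r_n\|_3\to0,$$
where $N\geq 0$ and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$. The quadratic forms $Q,P,K,L$ are asymptotically additive in this decomposition, and $V(v_n)\to\sum_jV(\phi^j)$.

### 3.2. Weak limits

**Lemma 3.1.** *Let $u_n$ be solutions on $[-T_n,\infty)$, where $T_n\to\infty$, bounded by $A$ in $H^1$. Suppose $u_n(0)\rightharpoonup\phi$. Then the solution $w$ with data $\phi$ is global and bounded by $A$. Moreover, $u_n(t)\rightharpoonup w(t)$ for every $t$, and $u_n\to w$ in $L^2_{\rm loc}(\mathbb R;H^1_{\rm loc})$.*

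*Proof.* The derivatives $\partial_tu_n$ are bounded in $H^{-1}$. By Arzelà–Ascoli and Rellich, every subsequence has a further subsequence that converges, weakly at each time, to a solution in $L^\infty_tH^1$ with data $\phi$. By uniqueness this solution is $w$.

Fix $\chi\in C_c^\infty(\mathbb R^5)$ and a bounded interval $I$. Local smoothing [CS] states that $g\mapsto\chi U(t)g$ is bounded from $H^1$ to $L^2(I;H^{3/2})$. By the Aubin–Lions lemma, this map is compact into $L^2(I;H^1)$.

Divide $I$ into intervals $[s,s+h]$. On each of them, (3.3) gives
$$u_n(t)-w(t)=U(t-s)\big(u_n(s)-w(s)\big)+O_{H^1}(h^{1/6}).$$
Thus $\limsup_n\|\chi(u_n-w)\|_{L^2(I;H^1)}\lesssim h^{1/6}$. Let $h\to0$. ∎

Let $u$ be forward bounded by $A$. By (3.1) and the $L^1\to L^\infty$ dispersive estimate, the pairing of $U(-t)u(t)$ with any Schwartz function converges as $t\to\infty$. Hence
$$U(-t)u(t)\rightharpoonup u_+\quad\text{in }H^1$$
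for some $u_+$. Let $\Omega(u)$ be the set of weak limits of $u(t_n,\cdot+x_n)$ with $t_n\to\infty$.

**Lemma 3.2.** *Let $\phi\in\Omega(u)$, and let $w$ be the solution with data $\phi$. Then $w$ is global, bounded by $A$, and $U(-t)w(t)\rightharpoonup0$ as $t\to\pm\infty$. If $\phi\ne0$, then $w$ does not scatter and $Q(\phi)\ge q_0(A)$.*

*Proof.* For $T>0$, Duhamel's formula and (3.1) give
$$\|U(T)u(t)-U(t+T)u_0\|_\infty+\|U(-T)u(t)-U(t-T)u_+\|_\infty\lesssim A^2\int_T^\infty s^{-5/2}\,ds.$$
The two free waves tend to zero in $L^3$ as $t\to\infty$. Therefore
$$\|U(\pm T)\phi\|_\infty\lesssim A^2T^{-3/2}\qquad\text{for all }\phi\in\Omega(u).$$
By Lemma 3.1, $w$ is global and $w(t)\in\Omega(u)$ for every $t$. So $\|U(-t)w(t)\|_\infty\to0$ as $t\to\pm\infty$.

If $w$ scatters, its scattering state is therefore zero, and conservation of charge gives $\phi=0$. The lower bound on $Q$ is (F2). ∎

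### 3.3. Decomposition

**Proposition 3.3.** *Let $u$ be forward bounded and $t_n\to\infty$. Along a subsequence,*
$$u(t_n)=U(t_n)u_++\sum_{j=1}^N\phi^j(\cdot-x_n^j)+o_{H^1}(1),$$
*where $\phi^j\in\Omega(u)\setminus\{0\}$ and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$. Consequently*
$$(Q,P,E)(u)=(Q,P,K+L)(u_+)+\sum_{j=1}^N(Q,P,E)(\phi^j).\tag{3.4}$$
*If $u$ does not scatter forward, then $N\ge1$.*

*Proof.* By Lemma 3.2 we may apply (F3) to $u(t_n)$. This gives $\phi^j$ and $x_n^j$. Let $w^j$ be the solution with data $\phi^j$.

*Step 1: the decomposition persists in time.* We claim that for each $s\in\mathbb R$,
$$u(t_n+s)-\sum_jw^j(s,\cdot-x_n^j)\to0\quad\text{in }L^3.\tag{3.5}$$
By Lions' lemma, it suffices to show that the translates of this difference by any sequence $y_n$ tend weakly to zero. After passing to a subsequence, there are two cases.

* For some $j$, the sequence $y_n-x_n^j$ converges. Then Lemma 3.1, applied to $u(t_n+\cdot,\cdot+x_n^j)$, gives the claim.
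* All $|y_n-x_n^j|$ tend to infinity. Then $u(t_n,\cdot+y_n)\rightharpoonup0$, and Lemma 3.1 applies with $\phi=0$.

By Lemma 3.1 and a diagonal argument, we may also assume that $u(t_n+s,\cdot+x_n^j)\to w^j(s)$ in $H^1_{\rm loc}$ for all $j$ and almost every $s$. For such $s$,
$$\mathcal N(u(t_n+s))-\sum_j\mathcal N(w^j(s))(\cdot-x_n^j)\to0\quad\text{in }W^{1,6/5}.\tag{3.6}$$
Indeed, on the balls $B(x_n^j,R)$ this follows from the continuity of $\mathcal N$ from $H^1$ to $W^{1,6/5}$ on a ball. Outside these balls, (3.1) and (3.5) show that the upper limit in $n$ of the norm tends to zero as $R\to\infty$.

*Step 2: the double Duhamel formula.* For $\tau>0$ put
$$b_\tau(v,v')=\langle U(\tau)\mathcal N(v),\mathcal N(v')\rangle,$$
where the $H^1$ pairing is extended to $W^{1,6}\times W^{1,6/5}$. On bounded subsets of $H^1$, the dispersive estimates and (3.1) give
$$|b_\tau|\lesssim\min\{\tau^{-5/3},\tau^{-5/2}\}.$$
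With $\tau=s'-s$, this bound is integrable over $\{s<0<s'\}$.

For $0\le T\le t$, Duhamel's formula reads
$$u(t)-U(T)u(t-T)=\int_{-T}^0U(-s)\mathcal N(u(t+s))\,ds,$$
$$u(t)-U(t)u_+=-\int_0^\infty U(-s')\mathcal N(u(t+s'))\,ds',$$
where the second integral converges weakly. Pairing the two gives
$$\big\langle u(t)-U(T)u(t-T),\,u(t)-U(t)u_+\big\rangle=-\int_{-T}^0\!\int_0^\infty b_{s'-s}\big(u(t+s),u(t+s')\big)\,ds'\,ds.\tag{3.7}$$
To justify this, truncate the second integral and mollify in $x$. The integrable bound lets us remove first the mollifier and then the truncation.

*Step 3: passage to the limit.* Take $T=t=t_n$ in (3.7). Since $U(-t_n)u(t_n)\rightharpoonup u_+$, the left side equals $\|u(t_n)\|_{H^1}^2-\|u_+\|_{H^1}^2+o(1)$.

On the right, use (3.6). The terms with $i\neq j$ tend to zero, because they pair fixed functions in $W^{1,6}$ and $W^{1,6/5}$ translated far apart. By dominated convergence, the right side tends to
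$$-\sum_j\int_{-\infty}^0\int_0^\infty b_{s'-s}\big(w^j(s),w^j(s')\big)\,ds'\,ds.$$

Formula (3.7) also holds for the global solution $w^j$, at $t=0$ and for every $T>0$. Letting $T\to\infty$ and using Lemma 3.2 shows that the last expression equals $\sum_j\|\phi^j\|_{H^1}^2$. Thus
$$\|u(t_n)\|_{H^1}^2\to\|u_+\|_{H^1}^2+\sum_j\|\phi^j\|_{H^1}^2.$$

The functions $U(t_n)u_+$ and $\phi^j(\cdot-x_n^j)$ are asymptotically orthogonal. The inner product of each with $u(t_n)$ tends to its own squared norm. Hence the remainder tends to zero in $H^1$. Since $U(t_n)u_+\to0$ in $L^3$, (3.4) follows.

Finally, suppose $N=0$. Then $Q(u)=Q(u_+)$, so $U(-t)u(t)\to u_+$ strongly in $L^2$ as $t\to\infty$. By interpolation $\|u(t)\|_{5/2}\to0$, and $u$ scatters by (F2). ∎

## 4. The energy of a bounded non-scattering solution

Call a nonzero forward bounded solution *compact* if every sequence $u(t_n)$ with $t_n\ge0$ has a subsequence that converges in $H^1$ after translations.

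For such a solution, let $\mathcal K(u)$ be the set of strong limits of $u(t_n,\cdot+x_n)$ with $t_n\to\infty$. This set is compact modulo translations. Its elements have the same $Q$, $P$ and $E$ as $u$.

**Lemma 4.1.** *Let $u$ be compact, with $u_0\in\Sigma(q,p_1e_1)$. For every $\varepsilon\in\mathbb R$ there is $\phi\in\mathcal K(u)$ with $G(\phi)+\varepsilon D(\phi)=0$.*

*Proof.* Let $\rho$, $\pi$ and $j$ be the densities of $Q$, $P$ and $J$. Hypothesis (W) gives
$$\operatorname{Im}\sum\sigma_kf_k\bar u_k=0,\qquad2\operatorname{Re}\sum f_k\bar u_k=3W(u),\qquad2\operatorname{Re}\sum f_k\nabla\bar u_k=\nabla\big(W(u)\big).$$
From these we get the local conservation laws
$$\partial_t\rho+\operatorname{div}j=0,\qquad\partial_t\pi_a+\partial_b\mathbb T_{ab}=0,$$
where repeated spatial indices are summed and
$$\mathbb T_{ab}=2\sum_k\gamma_k\operatorname{Re}(\partial_a\bar u_k\partial_bu_k)-\tfrac12\delta_{ab}\Big(W(u)+\Delta\sum_k\gamma_k|u_k|^2\Big).$$
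They hold in distributions for $H^1$ solutions. To see this, mollify the equation and use $u\in L^{12/5}_{\rm loc}W^{1,3}$.

Take $\chi\in C_c^\infty$ equal to 1 on the unit ball. Set
$$X(x)=\chi(x/R)\big(\varepsilon x_1,\tfrac12x'\big),\qquad I_R(t)=\iint X(x-y)\cdot\pi(t,x)\,\rho(t,y)\,dx\,dy.$$
Then $|I_R|\lesssim R$, and
$$I_R'=\iint\partial_bX_a(x-y)\big[\mathbb T_{ab}(x)\rho(y)-\pi_a(x)j_b(y)\big]\,dx\,dy.$$

The Laplacian term in $\mathbb T$ contributes $O(R^{-2})$. In the other terms, replace $\nabla X$ by $\operatorname{diag}(\varepsilon,\frac12,\frac12,\frac12,\frac12)$. The error is at most
$$C\iint_{|x-y|\ge R}h(x)h(y)\,dx\,dy,\qquad h=|u|^2+|\nabla u|^2+|u|^3.$$
By compactness, this tends to zero as $R\to\infty$, uniformly in $t\geq0$. Since $P=p_1e_1$, we obtain
$$I_R'=q(K_\perp-V)+\varepsilon\big[q(2K_1-V/2)-p_1J_1\big]+o_R(1)=q\,(G+\varepsilon D)(u(t))+o_R(1).$$

Suppose $|(G+\varepsilon D)(u(t))|$ were bounded away from zero for large $t$. By continuity, $G+\varepsilon D$ would then have a constant sign for large $t$, and $I_R$ would be unbounded for a large fixed $R$. This is impossible. Hence $(G+\varepsilon D)(u(t_n))\to0$ for some $t_n\to\infty$, and compactness provides $\phi$. ∎

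Taking $\varepsilon=0$ shows that
$$E\ge\mathcal E(Q,P)\quad\text{for every compact solution.}\tag{4.1}$$
This applies in particular to travelling waves. Since $G$ is constant along such a solution, a travelling wave with momentum parallel to $e_1$ has $G=0$.

**Proposition 4.2.** *If $u$ is forward bounded and does not scatter forward, then $E(u)\ge\mathcal E(Q(u),P(u))$. If equality holds, then $u$ is compact.*

*Proof.* By (4.1), it suffices to prove strict inequality when $u$ is not compact. In that case choose $t_n\to\infty$ such that no subsequence of $u(t_n)$ converges modulo translations. In Proposition 3.3 we then have $N\ge1$, and either $N\ge2$ or $u_+\ne0$.

Write $(q^j,p^j)=(Q,P)(\phi^j)$. Assume for the moment that
$$E(\phi^j)\ge\mathcal E(q^j,p^j)\quad\text{for all }j.\tag{4.2}$$
By (3.4) and the strict inequalities in Lemma 2.1,
$$E(u)>\mathcal E(q^1,p^1)+\sum_{j\ge2}\mathcal F(q^j,p^j)+\mathcal F\big(Q(u_+),P(u_+)\big).$$
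By Lemma 2.3(c), the right side is at least $\mathcal E(Q(u),P(u))$.

It remains to prove (4.2). Let $A$ be the $H^1$ bound of $u$. By Lemma 3.2, it suffices to show that $E(w)\ge\mathcal E(Q(w),P(w))$ for every nonzero solution $w$ that is forward bounded by $A$ and has $w_+=0$.

We use induction on the least integer $n$ with $Q(w)<nq_0(A)$. For $n=1$ there is no such solution, by (F2). If $w$ is compact, use (4.1). Otherwise its decomposition along a suitable sequence has $N\ge2$ bubbles. Each has charge at most $Q(w)-q_0(A)$ and, by Lemma 3.2, generates a solution in the same class. The induction hypothesis gives (4.2) for these bubbles, and the argument above applies to $w$. ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

The solution stays in $\Sigma\cap\{E<\mathcal E\}$, where $G$ does not vanish. So $G(u(t))$ has constant sign.

If $G>0$, then Lemma 2.3(a) shows that $u$ is bounded, and hence global. It scatters by Proposition 4.2.

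Suppose $G<0$ and $u$ is forward bounded. Again $u$ scatters by Proposition 4.2. Then $G(u(t))\to K_\perp(u_+)>0$, which is a contradiction. ∎

### Proof of Theorem 2

(a) For $\mu<1$, the data $u_0^\mu$ lie in $\Sigma$ and have $G>0$ and $E<\mathcal E$. Their solutions stay in the bounded set of Lemma 2.3(a). Let $\mu\uparrow1$. By continuous dependence, $u$ obeys the same bound and is therefore global.

(b) By Proposition 4.2, $u$ is compact. On $\mathcal K(u)$, the functional $D$ is bounded and $K_\perp$ is bounded away from zero.

For small $\varepsilon>0$, Lemma 4.1 gives $\phi\in\mathcal K(u)$ with $G(\phi)=-\varepsilon D(\phi)$. Since $V=K_\perp-G$, we have $\phi\in\mathcal B_A$ with $A$ independent of $\varepsilon$. As $E(\phi)=\mathcal E$, inequality (2.4) gives
$$0\le\Big(-\frac{2\varepsilon}{V(\phi)}+C_A\varepsilon^2\Big)D(\phi)^2.$$
Fix $\varepsilon$ so small that the bracket is negative. Then $D(\phi)=G(\phi)=0$.

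We show that $\phi$ is a travelling wave. For $v$ near $\phi$, apply (2.4) to the function $\tilde v$ of (2.9). Both $D(\tilde v)$ and $G(\tilde v)$ tend to zero as $v\to\phi$. Hence there is $C$ such that, for every $n$,
$$E(v)+C\delta(v)+\tfrac1n|G(v)|\ge\mathcal E$$
in some neighbourhood of $\phi$. Equality holds at $\phi$. Lemma 2.4 gives
$$\big(E+\omega_nQ-c_n\cdot P+\nu_nG\big)'(\phi)=0,\qquad|\omega_n|,|c_n|\le C,\quad|\nu_n|\le1/n.$$
Passing to a subsequential limit gives $S_{\omega,c}'(\phi)=0$. ∎

### Proof of Theorem 3

(a) The inequality "$\le$" holds for each travelling wave, by (4.1) and Lemma 2.3(c). We construct a travelling wave that gives equality.

Let $v_n$ be a minimizing sequence for $\mathcal E$. By transverse scaling we may assume $K_\perp(v_n)=V(v_n)=1$. Then $v_n$ is bounded in $H^1$. Choose $A$ so that $\mathcal B_A$ contains a ball of fixed radius around each $v_n$.

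Let $\Phi$ be the right side of Lemma 2.3(b). It satisfies $\Phi\ge\mathcal E$ on the closed set $\mathcal B_A$, and $\Phi(v_n)\to\mathcal E$. Ekeland's principle [E] gives $w_n$ with $\|w_n-v_n\|_{H^1}\to0$ and
$$\Phi(v)\ge\Phi(w_n)-\varepsilon_n\|v-w_n\|_{H^1}\quad\text{on }\mathcal B_A,\qquad\varepsilon_n\to0.$$
By Lemma 2.4, after passing to a subsequence there are $\omega$, $c$ and $\nu\ge0$ such that
$$\Psi'(w_n)\to0,\qquad\Psi=E_\parallel+\nu G+\omega Q-c\cdot P.$$

Since $V(w_n)\to1$, Lions' lemma gives a nonzero weak limit of translates of $w_n$. This limit is a critical point of $\Psi$. If $\nu=0$, the Fourier transform of its $k$-th component would be supported in the null set
$$\{\xi:\gamma_k\xi_1^2+\beta_k+\omega\sigma_k\alpha_k-\alpha_kc\cdot\xi=0\}.$$
This is impossible, so $\nu>0$.

Put $\mu=\sqrt\nu$, $z_n=w_n^\mu$ and $\tilde c=(c_1,c'/\mu)$. Then $\Psi(v)=S_{\omega,\tilde c}(v^\mu)$ for all $v$. Consequently
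$$S_{\omega,\tilde c}'(z_n)\to0,\qquad(Q,P,E,V)(z_n)\to(q,p,\mathcal E,\nu).$$

Every nonzero weak limit of translates of $z_n$ is therefore a travelling wave. Travelling waves do not scatter, so their $L^{5/2}$ norms are at least $\eta$ by (F2). Thus (F3) applies to $z_n$, and $N\ge1$ because $\nu>0$. By (4.1) and Lemma 2.1,
$$\mathcal E=E(\phi^1)+\sum_{j\ge2}E(\phi^j)+\lim_n(K+L)(r_n)\ge E(\phi^1)+\mathcal F\big(q-Q(\phi^1),\,p-P(\phi^1)\big).$$
The last step uses the subadditivity and lower semicontinuity of $\mathcal F$. So $\phi^1$ attains the minimum.

(b) Take $v\in\Sigma$ with $G(v)=0$ and $E(v)<\mathcal E+\varepsilon$. For $\lambda>1$ close to 1, the function $w=T_\lambda v$ has $G(w)<0$ and $E_\parallel(w)<\mathcal E+\varepsilon$. The whole path $w^\mu$, $\mu>0$, then lies in the stated set. For large $\mu$ its energy is below $\mathcal E$, so Theorem 1(b) applies.

For small $\mu$, use the inequality $\|g\|_3^3\lesssim(Q(g)K_1(g))^{1/4}K_\perp(g)$, which is proved in the same way as (2.8). It shows that $\|U(t)w^\mu\|_{L^\infty_tL^3}\to0$ as $\mu\to0$. Interpolating with the Strichartz bound in $L^{12/5}_tL^3$ gives $\|U(t)w^\mu\|_{L^6_tL^3}\to0$.

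The dispersive and Hardy–Littlewood–Sobolev inequalities give
$$\|u\|_{L^6_tL^3}\le\|U(t)u_0\|_{L^6_tL^3}+C\|u\|_{L^6_tL^3}^2.$$
A continuity argument and (3.2) now show that the solution with data $w^\mu$ is global and scatters for small $\mu$. ∎

### Proof of Theorem 4

(a) The lower bound is Lemma 2.1(b). Thus (1.5) implies $E(u_0)<\mathcal E$, and it remains to check that $G(u_0)>0$.

Put $a=q\widetilde K_1(u_0)/\Lambda$ and $b=qK_\perp(u_0)/\Lambda$. By (1.5), (2.7) and (2.8),
$$a+b\le5,\qquad a+b(1-a^{1/4})<1.$$
If $a\ge1$, then $b\le4$ and
$$a-1<b(a^{1/4}-1)\le4(a^{1/4}-1)\le a-1,$$
which is absurd. So $a<1$, and (2.8) gives $G(u_0)>0$.

(b) Completing the square gives
$$B(v)=\sum\gamma_k\big\|\nabla(e^{-i\alpha_kc\cdot x/(2\gamma_k)}v_k)\big\|_2^2+\sum\tau_k\|v_k\|_2^2.\tag{5.1}$$
This is positive for $v\ne0$. Considering positive multiples of $v$, we find
$$d(\omega,c)=\inf_{V(v)>0}\frac{4B(v)^3}{27V(v)^2}.$$

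We claim that
$$\mathcal E(q,p)\ge d(\omega,c)-\omega q+|c||p|.\tag{5.2}$$
By rotation invariance of $d$ and $\mathcal E$, we may take $c=|c|e_1$ and $p=|p|e_1$. Let $v\in\Sigma$ with $G(v)=0$, and put $s=S_{\omega,c}(v)$. Then $V(v^\mu)=t$ and $B(v^\mu)=s+t$, where $t=\mu^2V(v)$ ranges over $(0,\infty)$. Hence $s\ge0$ and
$$d(\omega,c)\le\inf_{t>0}\frac{4(s+t)^3}{27t^2}=s.$$
This proves (5.2).

Now let $u_0$ satisfy the hypotheses of (b). Since $S_{\omega,c}$ is conserved and less than $d(\omega,c)$, the inequality $2B>3V$ persists along the flow. Therefore $B(u(t))<3S_{\omega,c}(u_0)$. Together with conservation of charge, this bounds $u$ in $H^1$. By (5.2), $E(u_0)<\mathcal E(q,p)$, so $u$ scatters by Proposition 4.2.

The assertion about travelling waves follows from (4.1) and (5.2).

(c) The scaling $v\mapsto s^2v(s\,\cdot)$ multiplies $K$ and $V$ by $s$, divides $Q$ by $s$, and preserves $P$.

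Let $\kappa=1/2$, so that $m=1$ and $Z=Q$. Rescale $\psi$ to have charge $q$. It then has $E=\Lambda/q$, $P=J=0$ and $G=0$. The function $\Gamma_{p/q}\psi$ is admissible for $\mathcal E(q,p)$ and has energy $(\Lambda+|p|^2)/q$. This matches the lower bound in (a).

Let $\kappa\ne1/2$ and $(\omega,c)=(m/4,e_1)$. Then
$$\tau_1=\frac{m-1}4,\qquad\tau_2=\frac m2-\frac1{4\kappa}.$$
One of these is zero and the other is positive. By (5.1) and Sobolev's inequality, $B^{1/2}$ controls the $L^{10/3}$ norms of both components and the $L^{5/2}$ norm of one of them. Since $\frac3{10}+\frac3{10}+\frac25=1$, Hölder's inequality gives
$$|V(v)|\le2\int|v_1|^2|v_2|\lesssim B(v)^{3/2}.$$
Hence $d_*:=d(m/4,e_1)>0$. By scaling, $d(ms^2/4,se_1)=sd_*$. Finally, (5.2) gives
$$\mathcal E(q,p)\ge\sup_{s>0}\Big[s(d_*+|p|)-\frac{ms^2q}4\Big]=\frac{(d_*+|p|)^2}{mq}.\qquad∎$$
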